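# Cantor sets in the line: a short proof of the smoothness criterion for scaling functions

Claude

*Autonomous unpublished manuscript*

**Abstract:** *An expanding map which sends $d$ disjoint subintervals onto the unit interval leaves a Cantor set invariant, and the scaling function describes this set at infinitely small scales. Przytycki and Tangerman determined which scaling functions come from $C^{k+\epsilon}$ maps. We give a short proof of their theorem from calculus alone. Their condition is reduced to one inequality between interpolating polynomials, and the smooth map is then written down as a series. Whitney's extension theorem is not needed.*

Let $d\ge2$ and order $\Sigma_d=\{1,\dots,d\}^{\mathbb N}$ lexicographically. Let $h$ be an order preserving embedding of $\Sigma_d$ in $\mathbb R$ whose image has convex hull $I=[0,1]$. On this image the shift has $d$ inverse branches $g_i:h(\alpha)\mapsto h(i\alpha)$.

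Fix an integer $k\ge1$ and $0<\epsilon\le1$, and put $r=k+\epsilon$. A function is $C^r$ if its $k$-th derivative is $\epsilon$-Hölder (Lipschitz when $\epsilon=1$). The embedding is $C^r$ if the $g_i$ extend to $C^r$ contractions of $\mathbb R$. As they are to be inverse branches of an orientation preserving expanding map, contraction means $0<Dg_i\le\lambda<1$.

For a string $u=u_1\dots u_n$ of length $\sharp u=n$, put $g_u=g_{u_n}\circ\dots\circ g_{u_1}$, and let $I_u$ be the convex hull of $g_u(h(\Sigma_d))$. Thus $I_{iu}\subset I_u$, and $g_v$ takes $I_u$ to $I_{uv}$. The $d$ intervals $I_{iu}$ and the $d-1$ gaps between them cut $I_u$ into $2d-1$ pieces. Their proportions form a point of the open simplex $Simp_{2d-2}$. The *scaling function* $S(j)$ is the limit of these proportions for $u=j_1\dots j_n$, where $j=j_1j_2\dots$ ranges over the dual Cantor set $\Sigma_d^{dual}$ of infinite strings.

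Write $j\cap j'$ for the longest common beginning of $j$ and $j'$. Call $S$ *Hölder* if $|S(j)-S(j')|\le C\gamma^{\sharp(j\cap j')}$ for some $C$ and some $\gamma<1$. Scaling functions go back to Feigenbaum and Sullivan; see [Przytycki-Urbański] for a textbook account. The starting point of the theory, which we shall not use, is the following.

**Theorem:** [Sullivan] *The scaling functions of embeddings which are $C^r$ for some $r>1$ are exactly the Hölder functions from $\Sigma_d^{dual}$ to $Simp_{2d-2}$.*

The criterion for a prescribed $r$ is the Main Theorem of [Przytycki-Tangerman]; we refer throughout to the arXiv version. To prove it sufficient, they construct $k$ candidate derivatives on the Cantor set, check Whitney's conditions in every order, and apply the extension theorem [Whitney]. We replace these three steps by a sup norm estimate on polynomials and the series (3) below. To prove it necessary, they show that the maps identifying small intervals converge in $C^r$. We need only one uniform bound and a subsequence, since the decay in the criterion is produced by rescaling.

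Several ideas are borrowed. The model intervals $I^w_u$ and the Rolle argument of Lemma 1 come from [Przytycki-Tangerman]. The limit maps $\Phi_w$ are the limiting conjugacies of [Bedford-Fisher], whose smoothness rests on an estimate of [Sullivan]. Lemma 2 is an elementary relative of Whitney's theorem, and of the descriptions of Hölder classes on fractals by piecewise polynomials in [Jonsson-Wallin] and [Jonsson]. Everything we use from these sources is proved here.

Now let $S:\Sigma_d^{dual}\to Simp_{2d-2}$ be an arbitrary function. For $w\in\Sigma_d^{dual}$ define intervals $I^w_u$ by starting from $I$ and cutting each $I^w_u$ in the proportions $S(uw)$. Then
$$|I^w_u|=\prod_{t=1}^nS(u_{t+1}\dots u_nw)_{u_t}.$$
Let $A(w)$ be the set of the $2d$ endpoints of $I^w_1,\dots,I^w_d$. Put
$$\rho(u)=\sup_w|I^w_u|,\qquad \rho_S(j,j')=\rho(j\cap j'),\qquad\rho_S(j,j)=0 .$$
Lengthening $u$ at either end does not increase $\rho(u)$. Hence
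$$\rho_S(ij,ij')\le\rho_S(j,j')\le1,\qquad \rho_S(uw,uw')\le\rho(u). \tag{1}$$

Given a pair $(j,j')$, the *renormalization* of a function $F$ is $R_uF=b^{-1}\circ F\circ a$, where $a$ and $b$ are the increasing affine maps taking $I$ onto $I^j_u$ and $I^{j'}_u$. We have $R_{iu}=R_iR_u$, where $R_i$ is taken for the pair $(uj,uj')$, and
$$D^t(R_uF)=\frac{|I^j_u|^t}{|I^{j'}_u|}\,(D^tF)\circ a\qquad(t\ge1). \tag{2}$$

We write $\|\cdot\|$ for the sup norm on $I$ and $\operatorname{var}$ for $\sup-\inf$ on $I$. The letter $K$ stands for various constants, independent of all strings and points. Let $\mathcal D_C(j,j')$ be the set of increasing $C^k$ diffeomorphisms $\phi$ of $I$ such that
$$\phi(A(j))=A(j'),\qquad \operatorname{var}D^k\phi\le C\rho_S(j,j')^{r-1}.$$

Assume $k<2d$. Let $p_{j,j'}$ be the polynomial of degree at most $k$ which sends the first $k$ points of $A(j)$, and the point $1$, to the corresponding points of $A(j')$. It fixes $0$ and $1$.

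**Lemma 1:** *If $\phi\in\mathcal D_C(j,j')$, then $\|D^t(\phi-p_{j,j'})\|\le C\rho_S(j,j')^{r-1}$ for $0\le t\le k$.*

**Proof:** The difference has $k+1$ zeros, so by Rolle's theorem each of its derivatives of order at most $k$ vanishes somewhere in $I$. Since $D^kp_{j,j'}$ is constant, this gives the case $t=k$. Integrating from the zeros gives the other cases. ∎

**Lemma 2:** *Let $I_u$ be the intervals of an embedding in which all $2d-1$ pieces of every $I_u$ have length at least $\delta|I_u|$, with $\delta>0$. Let $Q_u$ be polynomials of degree at most $k$ with $|Q_u|\le K|I_u|^r$ on $I_u$. Then there is a $C^r$ function $G$ such that $G(x)=\sum_{u:\,x\in I_u}Q_u(x)$ for every $x$ in the Cantor set.*

**Proof:** Let $U_u$ be $I_u$ enlarged at each end by $\frac\delta3|I_u|$, and put $c=\delta^2/6$. The $d$ intervals $U_{iu}$ are disjoint. Since $|I_{iu}|\le(1-\delta)|I_u|$, they lie in $U_u$ at distance at least $2c|I_u|$ from its ends. So we can take affine copies $\chi_u$ of a single smooth bump function, with $\chi_u$ supported in $U_u$ and equal to $1$ on $I_u$ and within distance $c|I_u|$ of each $U_{iu}$. Set
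$$G=\sum_u\chi_uQ_u. \tag{3}$$

Rescale $I_u$ to $I$ and use that all norms on polynomials of degree at most $k$ are equivalent. This gives
$$|D^t(\chi_uQ_u)|\le K|I_u|^{r-t}\qquad(0\le t\le k+1).$$
Terms of the same level $\sharp u$ have disjoint supports, and $|I_u|\le(1-\delta)^{\sharp u}$. So the series converges in $C^k$ and has the stated values on the Cantor set.

Put $\psi_u=D^k(\chi_uQ_u)$. The bounds for $t=k$ and $t=k+1$ give
$$|\psi_u(x)-\psi_u(y)|\le K\min(|I_u|,|x-y|)^\epsilon .$$
We must sum this over those $u$ for which $U_u$ contains $x$ or $y$. By symmetry it is enough to treat the $U_u$ containing $x$. They form a nested chain with geometrically decreasing lengths.

- The members with $c|I_u|\le|x-y|$ contribute at most $K|x-y|^\epsilon$ altogether.
- The last member of the chain, if there is one, contributes at most $K|x-y|^\epsilon$.
- For any other member, $x$ lies in some $U_{iu}$ and $|x-y|<c|I_u|$. Then $\chi_u=1$ near both points. Since $D^kQ_u$ is constant, the contribution is zero.

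Thus $D^kG$ is $\epsilon$-Hölder, also when $\epsilon=1$. ∎

**Main Theorem:** *Let $k<2d$, and let $S:\Sigma_d^{dual}\to Simp_{2d-2}$ be any function. The following three conditions are equivalent.*

**1.** *$S$ is the scaling function of a $C^{k+\epsilon}$ embedding.*

**2.** *For some $C$, all $j,j'$ and all $i=1,\dots,d$,*
$$\mathcal D_C(ij,ij')\cap R_i\,\mathcal D_C(j,j')\ne\emptyset .$$

**3.** *$S$ is Hölder, and for some $C$, all $j,j'$ and all $i=1,\dots,d$,*
$$\|p_{ij,ij'}-R_i\,p_{j,j'}\|\le C\rho_S(j,j')^{k+\epsilon-1}. \tag{4}$$

**Discussion of statement of theorem:**

**1)** The equivalence of **1** and **2** is the theorem of Przytycki and Tangerman. Their set $D^k_{var}(C(j,j'))(A(j),A(j'))$ is our $\mathcal D_C(j,j')$, but with a strict inequality. For $j\ne j'$ this only changes $C$. For $j=j'$ the weak inequality is the one needed, and the identity satisfies it.

**2)** Condition **3** is our intermediate step. It says that interpolation almost commutes with renormalization. For $k=1$ every $p_{j,j'}$ is the identity, and (4) amounts to $|S(j)-S(j')|\le K\rho_S(j,j')^\epsilon$. This is Theorem 1 of their paper.

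**3)** Their comparison of $\rho_S$ with lengths of intervals uses that $S$ is Hölder. A reader who assumes this from the start can skip Lemma 3, which derives it from **2**.

**Proof of Main Theorem:**

**1 implies 2.** On $I$ put $L_u=\log Dg_u$, so that
$$L_{iu}=L_u\circ g_i+L_i .$$
For integers $1\le t\le k-1$ let $|L|_t=\|D^tL\|$, and let $|L|_{r-1}$ be the $\epsilon$-Hölder constant of $D^{k-1}L$. By the chain rule, $D^t(L\circ g_i)$ is $(D^tL\circ g_i)(Dg_i)^t$ plus a combination of the $D^sL\circ g_i$ with $1\le s<t$. For $t\le k-1$ the coefficients are fixed $C^1$ functions. Hence, with $s$ and $t$ ranging over the list $1,\dots,k-1,r-1$,
$$|L_{iu}|_t\le\lambda^t|L_u|_t+K\Big(1+\sum_{s<t}|L_u|_s\Big).$$
As $\lambda^t<1$, induction along this list shows that every $|L_u|_t$ is bounded independently of $u$.

Let $\hat g_u$ be $g_u$ followed by the increasing affine map of $I_u$ onto $I$. The function $\log D\hat g_u$ differs from $L_u$ by a constant, and it vanishes somewhere. So the diffeomorphisms $\hat g_u$ are bounded in $C^r$, with derivatives bounded away from zero.

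For each $w$, use the Arzelà–Ascoli theorem to choose a $C^k$ limit $\Phi_w$ of a subsequence of $\hat g_{w_1\dots w_n}$. It satisfies the same bounds. The proportions in which $I_{uw_1\dots w_n}$ is cut tend to $S(uw)$, so induction on $\sharp u$ gives $\Phi_w(I_u)=I^w_u$.

Therefore $F=\Phi_{w'}\circ\Phi_w^{-1}$ maps every $I^w_u$ onto $I^{w'}_u$. It is bounded in $C^r$ and has $DF\ge1/K$, uniformly in $w,w'$. By (2), for every $u$,
$$\operatorname{var}D^k(R_uF)\le K\frac{|I^w_u|^{k+\epsilon}}{|I^{w'}_u|}\le K\rho(u)^{r-1}.$$
Given $j\ne j'$, write $j=uw$ and $j'=uw'$ with $u=j\cap j'$. Then $R_uF\in\mathcal D_K(j,j')$ and $R_iR_uF=R_{iu}F\in\mathcal D_K(ij,ij')$. This is **2**.

**2 implies 3.** Suppose that all coordinates of $S$ are at least $\delta>0$. Then $R_i$ multiplies sup distances by at most $1/\delta$. Take $\phi\in\mathcal D_C(j,j')$ with $R_i\phi\in\mathcal D_C(ij,ij')$. Lemma 1 and (1) give
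$$\|p_{ij,ij'}-R_ip_{j,j'}\|\le\|p_{ij,ij'}-R_i\phi\|+\delta^{-1}\|\phi-p_{j,j'}\|\le K\rho_S(j,j')^{r-1},$$
which is (4). If $S$ is Hölder, such a $\delta$ exists by compactness. Lemma 3 below shows that **2** forces $S$ to be Hölder.

**3 implies 1.** Let $\delta>0$ be a lower bound for the coordinates of $S$. Changing $w$ multiplies the $t$-th factor in the product for $|I^w_u|$ by at most $1+K\gamma^{n-t}$. Hence
$$|I^w_u|\le\rho(u)\le K|I^w_u|\qquad\text{for all }u,w. \tag{5}$$

Fix a pair $(w,w')$, and let $P_u$ be the polynomial with $R_uP_u=p_{uw,uw'}$. It sends the endpoints of $I^w_u$ to those of $I^{w'}_u$. By (4), (1) and (5),
$$|P_{iu}-P_u|\le C|I^{w'}_{iu}|\,\rho(u)^{r-1}\le K|I^w_{iu}|^r\qquad\text{on }I^w_{iu}.$$
Apply Lemma 2 to the intervals $I^w_u$, with $Q_\emptyset=P_\emptyset$ and $Q_{iu}=P_{iu}-P_u$. The sum telescopes: on the Cantor set, $G(x)$ is the limit of $P_u(x)$ as $I^w_u$ shrinks to $x$. An endpoint of $I^w_u$ is an endpoint of all the smaller intervals containing it. So *the $C^r$ function $G$ sends the endpoints of every $I^w_u$ to those of $I^{w'}_u$.*

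Keep $w$ fixed, and call $G_i$ the function obtained for $w'=iw$. Followed by the affine map of $I$ onto $I^w_i$, it is a $C^r$ extension of the $i$-th inverse branch. It remains only to obtain increasing contractions, which we do by altering finitely many levels.

The function $R_uG_i$ fixes $0$ and $1$, so its derivative is $1$ somewhere. By (2), (5) and the uniform continuity of $DG_i$, the variation of this derivative tends to zero as $\sharp u\to\infty$. Choose $N\ge1$ such that
$$\|D(R_uG_i)-1\|\le\delta\qquad\text{for all }i\text{ and all }\sharp u=N .$$
Define an embedding with intervals $J_u$ as follows. Start from $I$. Cut $J_u$ into $2d-1$ equal pieces if $\sharp u<N$, and in the proportions $S(uw)$ if $\sharp u\ge N$. Since $S$ is continuous, the scaling function of this embedding is $S$.

For $\sharp u=N$, the intervals $J_u$ and $J_{ui}$, with all their subdivisions, are affine copies of $I^w_u$ and $I^{iw}_u$. The corresponding copy $g_i:J_u\to J_{ui}$ of $R_uG_i$ therefore extends the $i$-th inverse branch. All intervals of level $N$ have the same length, and $J_{ui}$ is a piece of one of them. So $|J_{ui}|\le(1-\delta)|J_u|$, and
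$$0<Dg_i\le(1-\delta)(1+\delta)<1\qquad\text{on }J_u .$$

Finitely many gaps are left, those of the $J_u$ with $\sharp u<N$. Such a gap has the same length as $J_{ui}$, and $g_i$ sends its endpoints to those of a gap of $J_{ui}$. The mean slope required across it thus lies in $(0,1)$.

On this gap put $Dg_i=\eta T+(1-\eta)m$. Here $T$ is, near each end, the Taylor polynomial of degree $k-1$ of $Dg_i$ at that end. The smooth cutoff $0\le\eta\le1$ equals $1$ near the two ends, and the constant $m$ is chosen to give the correct integral. If $\eta$ is supported close enough to the ends, then $0<T<1$ on its support and $m$ is close to the mean slope, so $0<Dg_i<1$. Outside $I$ do the same with $m=1/2$. The $g_i$ are now $C^r$ contractions of $\mathbb R$. ∎

**Lemma 3:** *Condition **2** implies that $S$ is Hölder.*

**Proof:** Take any $\phi\in\mathcal D_C(j,j')$. Lemma 1 gives $\|p_{j,j'}\|\le1+C$. So the derivatives of the $p_{j,j'}$ are uniformly bounded on $I$, and Lemma 1 again gives $D\phi\le K$. Each coordinate of $S(j')$ is therefore at most $K$ times the same coordinate of $S(j)$. Fixing $j'$, we get a lower bound $\delta>0$ for all coordinates of $S$. This is all that the proof of (4) required. Also $\rho(u)\le\theta^{\sharp u}$, where $\theta=1-\delta$.

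Let $j,j'$ agree in the first $n$ places and let $\sharp u=m$. After exchanging $j$ and $j'$ if necessary, $|I^j_u|\le|I^{j'}_u|$. Then (2), and $m$ applications of (4), give
$$\|D^2(R_up_{j,j'})\|\le K\theta^m,\qquad \|p_{uj,uj'}-R_up_{j,j'}\|\le K\delta^{-m}\theta^{n(r-1)} .$$
By Lemma 1, any $\phi\in\mathcal D_C(uj,uj')$ is then within
$$E=K\big(\theta^m+\delta^{-m}\theta^{n(r-1)}\big)$$
of an affine map. As $\phi$ fixes $0$ and $1$, it is within $2E$ of the identity. It takes $A(uj)$ to $A(uj')$, so $|S(uj)-S(uj')|\le KE$.

For two strings agreeing in the first $\nu$ places, take $m=\lfloor\kappa\nu\rfloor$ and $n=\nu-m$. Here $0<\kappa<1$ is chosen so small that $\delta^{-\kappa}\theta^{(1-\kappa)(r-1)}<1$. Then $E$ is exponentially small in $\nu$. ∎

The first part of the proof also yields the rigidity theorem of [Sullivan], by the route taken in [Bedford-Fisher].

**Corollary:** *Two $C^r$ embeddings with the same scaling function differ by a $C^r$ diffeomorphism of $I$.*

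**Proof:** Their limit maps $\Phi_w$ and $\tilde\Phi_w$ carry the two systems of intervals onto the same system $I^w_u$. Take $\tilde\Phi_w^{-1}\circ\Phi_w$. ∎

**Remark:** Przytycki and Tangerman realize $S$ by the intervals $I^w_u$ themselves and do not check that the branches contract. The example below shows that some adjustment is needed. The usual one is an adapted metric, as in [Bedford-Fisher, §1.1]; our $N$ equal subdivisions serve the same purpose.

**Example:** Let $d=2$. For $i=1,2$ let $S(j)_i$ be $1/100$ if $i=j_1$ and $1/3$ otherwise, with the gap taking the remaining length. The left side of (4) vanishes when $j_1=j'_1$. When $j_1\ne j_1'$ it takes finitely many values, and $\rho_S(j,j')=1$. So **3** holds for every $k<4$.

Now take any $w$, let $a=w_1$, and let $b$ be the other symbol. The $b$-th inverse branch maps $I^w_a$, of length $1/100$, onto $I^w_{ab}$, of length $1/9$. Thus no choice of $w$ makes both branches of the unaltered construction contract.
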